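\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Nm}{N_{\rm min}}
\begin{document}
\title{The network topology of the lattice $\phi^4$ energy landscape:
A provably scale-free network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The evidence that the minima and transition states of an energy landscape
form a scale-free network comes from very small systems, and is disputed.
Here we determine this network exactly, at every system size, for the weakly
coupled $\phi^4$ model in a field close to its spinodal. We prove that the
degree distribution has a power-law tail over a number of decades
proportional to the number of particles. The exponent is $2$ in every
dimension $d\ge2$, and $2.742\ldots$ on a ladder. For $d\ge2$ the global
minimum is directly connected to all but an exponentially small fraction of
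the minima, and the average separation tends to two steps. The hubs are made
by avalanches, which lead from exponentially many disordered configurations
into the same ordered domain.
\end{abstract}
\maketitle

Much of our picture of folding, self-assembly and glass formation rests on
the potential energy landscape.\cite{Wales} Its connectivity can be studied
with the tools developed for small-world\cite{Watts} and
scale-free\cite{Barabasi} networks. Doye did this for Lennard-Jones clusters
of up to 14 atoms.\cite{Doye02} He found short paths, high clustering, and a
distribution of the number of connections $k$, the degree, with a tail
$k^{-\gamma}$ and $\gamma\approx2.78$. The hubs were the low-energy minima.
In the largest cluster the global minimum was linked to 76\% of the 4196
nodes, and the average separation was 2.3 steps.\cite{Doye05}

Whether such a power law survives in large systems has remained unclear.
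Apollonian packings have scale-free contact networks and offer an analogy
for the way basins fill configuration space,\cite{Apollo} but they are not
derived from a potential. A landscape built from harmonic wells of random
depth did not give a power law.\cite{Egg} Numerical studies of small spin
systems find one for some models and not for others.\cite{Burda,Seyed}
Morgan, Mehta and Wales rejected a power law for most of the Morse clusters
that they tested, and could not distinguish it from a log-normal in the
14-atom Lennard-Jones data.\cite{Morgan} Since the number of minima grows
exponentially, enumeration is unlikely to settle the matter. Here we give
what is, to our knowledge, the first proof of scale-free topology for the
landscape of a smooth many-particle potential, with exact exponents. The
system is a standard model with short-range forces and no disorder.

We use the inherent structure network (ISN) of
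Ref.~\onlinecite{Doye02}. Its nodes are the $\Nm$ local
minima.\cite{Stillinger} Two are linked if they are the ends of the two
steepest-descent paths from a transition state, a stationary point with
exactly one negative Hessian eigenvalue. Multiple links count once. Minima
related by a lattice symmetry are kept distinct.

The potential is defined on a connected lattice $\Lambda$ of $N$ sites,
each with at most $z$ neighbours, by
\begin{equation}
V=\sum_i\Big(\frac{u_i^4}{4}-\frac{u_i^3}{3}+\theta Ju_i\Big)
+\frac J2\sum_{\langle ij\rangle}(u_i-u_j)^2 .
\label{V}
\end{equation}
With $\phi=3u-1$, the on-site term of $81V$ is $\phi^4/4-3\phi^2/2-h\phi$
plus a constant. The field $h=2-27\theta J$ is just below the spinodal value
2, at which the shallower well disappears. We fix any $\theta\in(1,2)$ and
take $0<J<J_0(z,\theta)$, where $J_0$ does not depend on $N$.

Let $P(k)$ be the fraction of minima with degree at least $k$, and let
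$k_{\rm gm}$ be the degree of the global minimum. The symbols $c$ and $C$
denote positive constants that depend only on the dimension and may change
from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. We prove the
following for all sufficiently large $L$, with free boundaries.

(I) On the cube $\Lambda=\{1,\ldots,L\}^d$ with $d\ge2$,
\begin{equation}
e^{-CL^{d-1}}\le1-k_{\rm gm}/\Nm\le e^{-cL^{d-1}},
\label{hub}
\end{equation}
and the average separation differs from 2 by at most $e^{-cL^{d-1}}$.

(II) On the same cube, with $\kappa=1-1/d$, every $k$ between $2N$ and
$k_{\rm gm}$ satisfies
\begin{equation}
\frac Nk e^{-C(\ln k)^\kappa}\le P(k)\le
C\frac Nk e^{-c(\ln (k/N))^\kappa}+\frac1{\Nm}.
\label{tail}
\end{equation}
Thus $P(k)=(k/N)^{-1+o(1)}$ from $k=N^{1+\epsilon}$, for any fixed
$\epsilon>0$, up to $k_{\rm gm}\ge e^{cN}$. The exponent is $\gamma=2$.

(III) On the ladder $\Lambda=\{1,\ldots,L\}\times\{1,2\}$,
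\begin{equation}
P(k)\asymp N\Big(\frac{\ln k}{k}\Big)^{\gamma-1},\quad
\gamma=1+\frac{\ln\lambda}{\ln\tau}=2.742\ldots
\label{ladder}
\end{equation}
for $CN\le k\le\tau^{0.9L}$. Here $\tau=(1+\sqrt5)/2$, and
$\lambda=2.3124\ldots$ is the largest real root of
\begin{equation}
\lambda^5-3\lambda^4+2\lambda^3-2\lambda^2+2\lambda+1=0 .
\label{quintic}
\end{equation}

On both lattices $\langle k\rangle\asymp N$, no two minima are more than $2N$
steps apart, and the mean local clustering coefficient\cite{Watts} is at
least $c/N$. This is exponentially larger than the random-graph value
$\langle k\rangle/\Nm$.

Our first task is to find every stationary point. Continuation from the
uncoupled limit is a standard method,\cite{MacKay,Schilling} and has also
been used near the fold of the on-site potential.\cite{Bramburger} At zero
field and weak coupling it gives a network that is simply a
hypercube.\cite{Berglund} Near the spinodal, however, one escape can set off
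others.\cite{Ashwin} These cascades turn out to obey the rule of bootstrap
percolation,\cite{Chalupa,Aizenman} a connection also known for hysteresis
in the random-field Ising model.\cite{Sabha}

For $A\subset\Lambda$, let $n_i$ and $\bar n_i$ count the neighbours of $i$
inside and outside $A$. Call $A$ \emph{closed} if $n_i<\theta$ for every
$i\notin A$. The closure $\cl(A)$ is the smallest closed set containing $A$,
and is reached by repeatedly adding sites with $n_i>\theta$. The analysis
leading to Eq.~(\ref{energy}) holds for any non-integer $\theta>0$, and its
constants depend only on $z$ and $\theta$.

The force on site $i$ is
\begin{equation}
F_i=g(u_i)-\theta J+J\Delta u_i,\qquad g(u)=u^2(1-u),
\end{equation}
where $\Delta u_i=\sum_{j\sim i}(u_j-u_i)$. At a stationary point the largest
coordinate has $g\ge\theta J$, and so is below 1. The smallest has
$g\le\theta J$, and so is at least $-\sqrt{\theta J}>-1$. Hence
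$|g(u_i)|\le(\theta+2z)J$ for all $i$, and each coordinate is within
$O(\eta)$ of 0 or 1, where $\eta=\sqrt J$. We can therefore write
$u=1_A+\eta v$, with $1_A$ the indicator of a set $A$ and $v$ bounded. The
equations $F_i=0$ become
\begin{align}
v_i^2-(\theta-n_i)&=\eta\,(v_i^3-\Delta v_i), & i&\notin A,\nonumber\\
v_i(1+\eta v_i)^2&=\eta^2\Delta v_i-\eta(\theta+\bar n_i), & i&\in A .
\end{align}

At $\eta=0$ these equations decouple. They are soluble exactly when $A$ is
closed, and their roots are then simple. The remaining terms and their
Jacobian are $O(\eta)$ in the maximum norm, uniformly in $N$. So for small
$\eta$ every bounded solution is close to a decoupled one, and the
contraction mapping theorem gives exactly one solution close to each. A
stationary point is thus labelled by a closed set $A$ of \emph{up} sites,
with $u_i\approx1$, and by a choice at each other site between
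\begin{equation}
u_i=\mp\eta\sqrt{\theta-n_i}+O(\eta^2).
\end{equation}
We call these \emph{down} and \emph{barrier} sites, respectively.

The Hessian is $\mathrm{diag}(3u_i^2-2u_i)-J\Delta$. The entries of the first
term have magnitude at least of order $\eta$ and are negative only at
barrier sites. The second term has norm at most $2z\eta^2$. Hence every
stationary point is non-degenerate, and its index is its number of barrier
sites. There is one minimum $u^A$ for each closed set $A$, and one transition
state for each pair $(A,i)$ with $i\notin A$.

To follow the descent $\dot u=F$ we use three observations. The region
$[-1,1]^N$ cannot be left, because the force points inwards on its faces.
Within it a coordinate that is at least $1/2$ remains so, because
$F_j=1/8+O(J)$ at $u_j=1/2$. Finally, for closed $B$ the inequality
$u\le1_B$ is preserved, because $F_j\le J(n_j-\theta)<0$ when $j\notin B$ and
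$u_j=0$, with $n_j$ counted in $B$.

Now let $s$ be the transition state $(A,i)$. The off-diagonal Hessian entries
are $-J$ on the bonds and zero elsewhere. By the Perron--Frobenius theorem,
all components of the unstable mode have the same strict sign. The velocity
$\dot u$ obeys a linear equation with non-negative off-diagonal
coefficients, so it keeps this sign along each descent path.\cite{Smith} The
two paths therefore converge monotonically to stationary points with
$u^-<s<u^+$ in every coordinate.

Site $i$ cannot be a barrier site of either limit. If it were, subtracting
the two equations $F_i=0$ would give, for $\delta=u^\pm-s$,
\begin{equation}
[g'(\xi)-z_iJ]\,\delta_i+J\sum_{j\sim i}\delta_j=0 .
\end{equation}
Here $z_i\le z$ is the coordination number, and $\xi$ lies between two
barrier values, so $g'(\xi)$ is positive and of order $\eta\gg J$. All terms
then have the same strict sign, which is impossible.

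In $u^-$ the sites of $A$ are still up and all others are down, so
$u^-=u^A$. In $u^+$ the up sites form a closed set containing $A$ and $i$,
and hence containing $B=\cl(A\cup\{i\})$. But $s<1_B$, so $u^+\le1_B$, and
therefore $u^+=u^B$. The links of the ISN are exactly
\begin{equation}
A\ \longleftrightarrow\ \cl(A\cup\{i\}),\qquad A\ \text{closed},\ i\notin A.
\label{links}
\end{equation}

We can also order the energies. The force points inwards on the region with
$1/2\le u_j\le1$ on $B$ and $-1\le u_j\le0$ elsewhere. Its only stationary
point is $u^B$, which therefore minimizes $V$ there. For closed $A\subset B$,
take $u^A$ and reset its coordinates on $B\setminus A$ to 1. This is a trial
point for $B$, and each reset changes $V$ by $-1/12+O(J)$. Resetting the same
coordinates of $u^B$ to 0 gives a trial point for $A$ and the opposite
inequality. Thus
\begin{equation}
V(u^A)-V(u^B)=\big[\tfrac1{12}+O(J)\big]\,|B\setminus A| .
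\label{energy}
\end{equation}
The global minimum is $A=\Lambda$. Every minimum reaches it in at most $N$
downhill steps, so the diameter is at most $2N$.

We return to $1<\theta<2$, for which a site is added when it has two up
neighbours, and measure distance in lattice steps. The closed subsets of
$\mathbb Z^d$ are the unions of rectangular boxes at mutual distance at least
3. To see this familiar fact, note that a connected component contains the
fourth corner of a unit square whenever it contains three. The steps of any
path in it can then be reordered, so it contains the box spanned by any two
of its sites, and is itself a box. Two components at distance 2 would have a
common neighbour. Conversely, no site outside such a union has two
neighbours in it. We call these boxes the \emph{domains} of a minimum.

Let $Z(D)$ be the number of closed subsets of a finite set $D$. Call a set
\emph{sparse} if its sites are at mutual distance at least 3. Every $D$ has a
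sparse subset of at least $|D|/5^d$ sites, so
\begin{equation}
2^{|D|/5^d}\le Z(D)\le2^{|D|}.
\label{Z}
\end{equation}
Also $Z(D\cup D')\le Z(D)Z(D')$ for boxes $D$ and $D'$, since intersections
of closed sets are closed.

For a box $R$, let $w(R)\le Z(R)$ count the closed sets $A\subsetneq R$ for
which $\cl(A\cup\{i\})=R$ for some $i$. In Eq.~(\ref{links}) the two minima
differ only within the final domain containing $i$. The degree of $B$ is
therefore
\begin{equation}
k(B)=k_\downarrow(B)+\sum_{\text{domains }R}w(R),\qquad
0\le k_\downarrow\le N,
\label{degree}
\end{equation}
where $k_\downarrow$ counts its neighbours of lower energy.

The statistics of a uniformly chosen minimum are not those of independent
sites, because a change at one site can be obstructed by an arbitrarily large
domain. The following two estimates overcome this. There is a $p=p(d)>0$ such
that, for any finite $D$ and a uniformly chosen closed $A\subset D$:

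(a) Any $W\subset D$ is disjoint from $A$ with probability at least
$p^{|W|}$.

(b) Let $\Sigma\subset D$ be sparse, and let $\Gamma$ be the set of its sites
that are one-site domains of $A$. Then $\Gamma$ stochastically dominates a
set containing each site of $\Sigma$ independently with probability $p$.

To prove them, fix a possible value of $\Gamma$, and let $\mathcal C$ be the
class of closed sets with that value. A box $R$ with $|R|\ge2$ has at least
$|R|/3$ sites outside $\Sigma$, and these include a sparse set of at least
$|R|/(3\cdot5^d)$ sites. If $R$ is a domain of $A\in\mathcal C$, replacing it
by any subset of this sparse set gives another member of $\mathcal C$. For
fixed $R$ all the results are distinct. So $R$ is a domain in at most a
fraction $2^{-|R|/(3\cdot5^d)}$ of $\mathcal C$.

At most $5^dv^{d+1}$ boxes of volume $v$ come within distance 2 of a given
site $x$. Summing over $v$, we find a $K=K(d)$ such that, in at least half of
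$\mathcal C$, all the domains within distance 2 of $x$ have volume at most
$K$. Delete these domains. The change is confined to a bounded region, so
this map is at most $K'$-to-one for some $K'=K'(d)$. Taking $\Sigma$ empty
gives $Z(D\setminus\{x\})\ge Z(D)/2K'$, and iteration gives (a). If instead
$x\in\Sigma\setminus\Gamma$, we follow the deletion by inserting the domain
$\{x\}$, which leaves the rest of $\Gamma$ unchanged. Hence $x\in\Gamma$ with
conditional probability at least $p=1/(2K'+1)$, whatever the rest of $\Gamma$
may be. Revealing the sites of $\Sigma$ one at a time gives (b).

Let $\partial R$ be the set of sites of $\Lambda$ at distance 1 or 2 from a
box $R$. Given that $\partial R$ has no up site, all $Z(R)$ closed subsets of
$R$ are equally likely. By (a) and (b),
\begin{equation}
\frac{p^{|\partial R|}}{Z(R)}\le\Pr(R\text{ is a domain})\le
\frac{(1-p)^{|\partial R|/5^d}}{Z(R)} .
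\label{domain}
\end{equation}
In the same way, two distinct boxes are both domains with probability at most
$1/[Z(R)Z(R')]$.

We can now establish the small-world properties. Each one-site domain
supplies a neighbour of higher energy, so
$2pN\le\langle k\rangle=2\langle k_\downarrow\rangle\le2N$. Each domain of
three sites in a row supplies a triangle, whose other nodes are obtained by
removing the last site and the last two sites. The number $Y\le N$ of such
domains has mean at least $aN$ for a constant $a>0$, by Eq.~(\ref{domain}).
Hence $Y\ge aN/2$ with probability at least $a/2$, while $k>8N/a$ with
probability at most $a/4$. At least a fraction $a/4$ of the nodes thus have a
local clustering coefficient of at least $a^3/64N$, as claimed.\cite{trans}

For Eq.~(\ref{hub}) we must show that in almost every minimum some single
site sets off an avalanche that fills the cube. Say that a set $\Gamma$
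\emph{ignites} a cube $Q$ if $\cl((\Gamma\cap Q)\cup\{i\})=Q$ for some
$i\in Q$. This property is preserved when sites are added to $\Gamma$. If the
one-site domains of a minimum ignite $\Lambda$, that minimum is linked to the
global minimum. By (b) it is enough to treat independent sites of density $p$
on a suitable sparse set. We choose the perfect code of Golomb and
Welch,\cite{Golomb}
\begin{equation}
\Sigma=\{x:\ x_1+2x_2+\cdots+dx_d\equiv0 \bmod (2d+1)\}.
\end{equation}
A site and its $2d$ neighbours realize every residue once. So $\Sigma$ is
sparse, and every site is within distance 1 of it. Moreover, $\Sigma$
contains one in every $2d+1$ consecutive sites along the first or second
axis. It therefore occupies at least a fraction $\rho=1/(4d+2)$ of any
$(d-1)$-dimensional box whose sides are at least $2d+1$.

Adding any site $i\notin\Sigma$ to the whole of $\Sigma$ fills $\mathbb Z^d$.
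Indeed, let $R$ be the possibly unbounded domain of $\cl(\Sigma\cup\{i\})$
that contains $i$, and suppose that it has a face. A site just outside this
face is within distance 1 of a site of $\Sigma$. The latter is within
distance 2 of $R$, so it lies in $R$, and can only be the adjacent site of
the face. Every face of $R$ thus lies in $\Sigma$, and so is a single site.
Then $R$ is part of a line, and since $d\ge2$ it is one of its own faces.
This contradicts $i\notin\Sigma$. Each site enters the closure after finitely
many additions, so for every $\ell$ there is a finite $\sigma\subset\Sigma$
such that $\cl(\sigma\cup\{i\})$ contains a cube of side $\ell$.

Let $q_L$ be the probability that the independent set fails to ignite a cube
$\Lambda$ of side $L$, maximized over the position of the cube. We first show
that $q_L\to0$, using the critical-droplet idea of
Refs.~\onlinecite{Aizenman} and \onlinecite{vanEnter}. The set dominates the
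union of two independent sets $\Gamma_1$ and $\Gamma_2$ of density $p/2$ in
$\Sigma\cap\Lambda$. Fix $\ell\ge2d+1$. The number of disjoint translates of
$\sigma\cup\{i\}$ by $(2d+1)\mathbb Z^d$ that fit in $\Lambda$ diverges with
$L$. So, with probability tending to one, $\Gamma_1$ and one extra site
generate a cube of side $\ell$. Condition on $\Gamma_1$ and choose such a
site and cube.

Now add $\Gamma_2$, take the closure, and let $R$ be the domain containing
this cube. If $R\ne\Lambda$, its shortest side is less than $L$. It then has
an adjacent layer in $\Lambda$, perpendicular to that side, with at least
$|R|^\kappa$ sites, and this layer must miss $\Gamma_2$. At most $v^{d+1}$
boxes of volume $v$ contain a given site, so
\begin{equation}
\limsup_{L\to\infty}q_L\le\sum_{v\ge\ell^d}v^{d+1}(1-p/2)^{\rho v^\kappa}.
\end{equation}
The right-hand side vanishes as $\ell\to\infty$.

To obtain the rate, place $2^d$ disjoint cubes of side
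$m=\lfloor L/2\rfloor$ in $\Lambda$. If one of them is ignited, the avalanche
can stop short of $\Lambda$ only at an empty $(d-1)$-dimensional cube of side
$m$. For $m\ge2d+1$ this gives
\begin{equation}
q_L\le q_m^{2^d}+dL^d(1-p)^{\rho m^{d-1}} .
\label{rec}
\end{equation}
Choose $L_0$ and $b>0$ so that, for $L\ge L_0$, we have $q_L\le1/4$ and
$2^dm^{d-1}\ge L^{d-1}$, and the last term is at most
$\frac14e^{-bL^{d-1}}$. After reducing $b$, the bound
$q_L\le\frac12e^{-bL^{d-1}}$ holds for $L_0\le L\le2L_0$.
Equation~(\ref{rec}) extends it by induction to all larger $L$, which proves
the upper bound in Eq.~(\ref{hub}).

For the lower bound, a fraction at least $2^{-3L^{d-1}}$ of the minima have
no up site in the last three layers of the cube. One added site then either
stays isolated in the last layer or leaves that layer empty, so none of
these minima is linked to the global minimum. Finally, two neighbours of the
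global minimum are at most 2 steps apart, other pairs are at most $2N$ steps
apart, and only a fraction $\langle k\rangle/(\Nm-1)$ of all pairs are
linked. This completes the proof of (I).

We turn to the degree distribution. Applied to a cube $Q_m$ of large side
$m$, Eq.~(\ref{hub}) says that $w(Q_m)\ge Z(Q_m)/2$. By Eq.~(\ref{domain}),
this cube is a domain with probability $1/Z(Q_m)$, up to a surface factor.
Its degree and its frequency are thus reciprocal, which is the origin of
$\gamma=2$.

In detail, let $2N\le k\le k_{\rm gm}=w(\Lambda)$, and let $m\le L$ be the
smallest side with $w(Q_m)\ge k$. Then $m$ is large and $Z(Q_{m-1})<2k$. From
Eq.~(\ref{Z}) and submultiplicativity, $m^d\le C\ln k$, and $Z=Z(Q_m)$ obeys
$k\le Z\le2k\,2^{dm^{d-1}}$. The cube has $n=(L-m+1)^d\ge N/m^d$ possible
positions. Let $X$ count those at which it is a domain. Since $n\le N\le Z$,
\begin{equation}
\langle X\rangle\ge\frac nZe^{-Cm^{d-1}},\qquad
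\langle X^2\rangle\le\frac nZ+\frac{n^2}{Z^2}\le\frac{2n}Z .
\end{equation}
The inequality $P(k)\ge\Pr(X>0)\ge\langle X\rangle^2/\langle X^2\rangle$ now
gives the lower bound in Eq.~(\ref{tail}).

Conversely, suppose that $B\ne\Lambda$ has degree at least $k\ge2N$. The sum
in Eq.~(\ref{degree}) is at least $k/2$. Domains of volume at most
$v_0=\log_2(k/4N)$ contribute at most $k/4$ in total, so the larger ones
contribute at least $k/4$. We have seen that $|\partial R|\ge|R|^\kappa$ for
every box $R\ne\Lambda$, and there are at most $Nv^d$ boxes of volume $v$.
Markov's inequality, Eq.~(\ref{domain}) and $w\le Z$ give
\begin{equation}
P(k)\le\frac1{\Nm}+\frac{4N}k\sum_{v>v_0,\ v\ge1}v^d(1-p)^{v^\kappa/5^d}.
\end{equation}
The sum is at most $Ce^{-c(\ln(k/N))^\kappa}$, which proves (II).

On the ladder the surface of a domain does not grow, so avalanches are easily
stopped and the exponent changes. A domain is now either a \emph{rod}, lying
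on one leg, or a \emph{block}, covering both. Successive domains are
separated by at least two empty rungs, except that one suffices between rods
on opposite legs. Call a maximal sequence of domains separated by single
empty rungs a \emph{train}. A train of length $m$ is either a block or an
alternating sequence of rods. The latter is specified by its first leg and by
a binary word of length $m$ that begins and ends with 1 and avoids 00. The
number of these words is the Fibonacci number $f_m\asymp\tau^m$. Trains thus
have the generating function
\begin{equation}
G(t)=\frac{2t}{1-t-t^2}+\frac t{1-t},
\end{equation}
and the number $Z_L$ of minima on $L$ rungs satisfies
\begin{equation}
\sum_{L\ge0}Z_Lt^L=\frac1{1-t}+\frac{G(t)}{(1-t)\,[1-t-t^2G(t)]} .
\end{equation}
The radius of convergence $1/\lambda$ is the root of $t^2G(t)=1-t$ in
$(0,1/\tau)$. Clearing denominators gives Eq.~(\ref{quintic}). Furthermore,
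$Z_{n+n'}\le Z_nZ_{n'}\le Z_{n+n'+2}$ implies
$\lambda^n\le Z_n\le\lambda^{n+2}$. These bounds also hold for $n=-1$ and
$-2$ if we set $Z_n=1$ there.

Next we show that a block of length $m\ge4$ has
\begin{equation}
w_m\asymp m\tau^m .
\label{wm}
\end{equation}
A subset can fill the block only if it meets both end rungs and leaves no two
successive rungs empty. Before one site is added there can thus be at most
one offending gap, of length at most 3. The configuration then consists of at
most two trains, and $w_m\le Cm\tau^m$. Conversely, take two trains of rods,
of lengths $j$ and $m-2-j$, separated by two empty rungs. Add the site of the
gap that is diagonal to the end of the first train. This creates a block, and
a block absorbs any domain within two rungs of it, so both trains are
consumed. Hence $w_m\ge\sum_{j=1}^{m-3}4f_jf_{m-2-j}\ge cm\tau^m$.

A block of length $m$ starts at a given rung $j\le L-m+1$ with probability
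$Z_{j-3}Z_{L-j-m-1}/Z_L\ge\lambda^{-m-6}$. If we condition on all the domains
that start before rung $j$, this probability becomes either zero or
\begin{equation}
Z_{L-j-m-1}/Z_{L-j+1}\le\lambda^{-m}.
\label{cond}
\end{equation}
For $k$ in the range of (III), let $m$ be the smallest length with
$w_m\ge k$. Then $m\tau^m\asymp k$, so that $m\le0.9L$ and
$\lambda^{-m}\asymp(\ln k/k)^{\gamma-1}$. In particular
$L\lambda^{-m}\le C$. The number $X$ of blocks of length $m$ has
$\langle X\rangle\ge cL\lambda^{-m}$ and, by Eq.~(\ref{cond}),
$\langle X^2\rangle\le L\lambda^{-m}+L^2\lambda^{-2m}$. As before, this gives
$P(k)\ge cL\lambda^{-m}$.

For the upper bound, a block of length $m$ or more occurs with probability at
most $CL\lambda^{-m}$. Within a rod an avalanche adds at most the chosen site
and its two neighbours, so $w(R)\le4|R|$. Rods and $k_\downarrow$ thus
contribute at most $5N$ to the degree. Let $X_j=w_n$ if a block of length
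$n<m$ starts at rung $j$, and $X_j=0$ otherwise. Because $\tau<\lambda$,
Eqs.~(\ref{wm}) and (\ref{cond}) bound the conditional mean of $X_j$ by a
constant. Subtracting these means from $\sum_jX_j$ leaves a martingale.
Because $\lambda<\tau^2$, its variance is at most
\begin{equation}
CL\sum_{n<m}n^2\tau^{2n}\lambda^{-n}\le CLk^2\lambda^{-m}.
\end{equation}
If $k/N$ exceeds a sufficiently large constant, a minimum without a long
block can have degree at least $k$ only when this martingale exceeds $k/2$.
By Chebyshev's inequality that has probability at most $CL\lambda^{-m}$,
which proves (III).

The ladder shows the mechanism most simply. An ordered domain of length $m$
is rare by a factor $\lambda^{-m}$, but it is the end point of avalanches
from about $\tau^m$ disordered configurations. Two competing exponentials are
a well-known source of power laws.\cite{Newman} Here they make $\gamma-1$ the
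ratio of the configurational entropy to the entropy that one avalanche can
erase. For $d\ge2$, result (I) says that a single avalanche can erase almost
any configuration of a large cube, so the ratio is one. The resulting
$\gamma=2$ is also the limiting exponent of high-dimensional Apollonian
networks.\cite{Apollo}

The hubs have the character found for the clusters. By Eqs.~(\ref{energy})
and (\ref{degree}), a minimum of degree $k$ lies below at least $k-N$ of its
neighbours. A cubic domain lowers the energy in proportion to its volume, and
adds a number of links that is exponential in that volume. The global minimum
also has a very large basin. For a uniformly random starting point in
$[-1,1]^N$, the sites with $u_j\ge1/2$ are independent with density $1/4$,
and they remain up during the descent. The closure of an independent set of
fixed positive density fills the cube with probability tending to
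one,\cite{Aizenman} so the global minimum attracts a fraction of this region
that tends to one.

How general is this behaviour? A broad spread of energies is not enough to
produce it. For non-integer $\theta>z$ every set is closed and the ISN is a
hypercube, with all degrees equal to $N$, although Eq.~(\ref{energy}) still
holds. On a single chain with $1<\theta<2$ all domains are rods, and no
degree exceeds $5N$. Nor is the exponent universal, since it differs between
the ladder and the cube. We therefore attach no significance to the closeness
of 2.742 to the cluster value. Equation~(\ref{ladder}) also shows that the
weight of the tail at fixed $k/\langle k\rangle$ can vanish as $N$ grows, so
a power law need not imply the size-independent scaling form suggested by the
cluster data.\cite{Doye02} Our proofs concern Eq.~(\ref{V}) at weak coupling,
and the asymptotic degree distribution of Lennard-Jones clusters remains
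open.

For global optimization, the cube is an extreme example of a funnel. From
almost any of its exponentially many minima, one of at most $N$ downhill
steps leads straight to the global minimum. For other landscapes, the
mechanism suggests a test that needs no complete enumeration: one can ask
whether the number of minima that a single rearrangement converts into a
given ordered region grows exponentially with the size of that region.

\begin{thebibliography}{99}
\bibitem{Wales} D. J. Wales, \emph{Energy Landscapes} (Cambridge University
Press, 2003).
\bibitem{Watts} D. J. Watts and S. H. Strogatz, Nature \textbf{393}, 440
(1998).
\bibitem{Barabasi} A.-L. Barab\'asi and R. Albert, Science \textbf{286}, 509
(1999).
\bibitem{Doye02} J. P. K. Doye, Phys. Rev. Lett. \textbf{88}, 238701 (2002).
\bibitem{Doye05} J. P. K. Doye and C. P. Massen, J. Chem. Phys.
\textbf{122}, 084105 (2005).
\bibitem{Apollo} J. P. K. Doye and C. P. Massen, Phys. Rev. E \textbf{71},
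016128 (2005); J. S. Andrade Jr., H. J. Herrmann, R. F. S. Andrade and
L. R. da Silva, Phys. Rev. Lett. \textbf{94}, 018702 (2005).
\bibitem{Egg} C. P. Massen, J. P. K. Doye and R. W. Nash,
arXiv:cond-mat/0612205.
\bibitem{Burda} Z. Burda, A. Krzywicki and O. C. Martin, Phys. Rev. E
\textbf{76}, 051107 (2007).
\bibitem{Seyed} H. Seyed-allaei \emph{et al.}, Phys. Rev. E \textbf{77},
031105 (2008).
\bibitem{Morgan} J. W. R. Morgan, D. Mehta and D. J. Wales, Phys. Chem.
Chem. Phys. \textbf{19}, 25498 (2017).
\bibitem{Stillinger} F. H. Stillinger and T. A. Weber, Science \textbf{225},
983 (1984).
\bibitem{MacKay} R. S. MacKay and J.-A. Sepulchre, Physica D \textbf{82},
243 (1995).
\bibitem{Schilling} R. Schilling, arXiv:cond-mat/0601082.
\bibitem{Bramburger} J. J. Bramburger and B. Sandstede, arXiv:2203.11347.
\bibitem{Berglund} N. Berglund, B. Fernandez and B. Gentz, Nonlinearity
\textbf{20}, 2551 (2007).
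\bibitem{Ashwin} P. Ashwin, J. Creaser and K. Tsaneva-Atanasova, Phys. Rev. E
\textbf{96}, 052309 (2017).
\bibitem{Chalupa} J. Chalupa, P. L. Leath and G. R. Reich, J. Phys. C
\textbf{12}, L31 (1979).
\bibitem{Aizenman} M. Aizenman and J. L. Lebowitz, J. Phys. A \textbf{21},
3801 (1988).
\bibitem{Sabha} S. Sabhapandit, D. Dhar and P. Shukla, Phys. Rev. Lett.
\textbf{88}, 197202 (2002).
\bibitem{Smith} H. L. Smith, \emph{Monotone Dynamical Systems} (American
Mathematical Society, 1995).
\bibitem{trans} This average is the coefficient $C_2$ of
Ref.~\onlinecite{Doye05}. The transitivity $C_1$ weights each node by its
number of pairs of neighbours. On the cube it is exponentially small, since
there are at most $N^2\Nm$ triangles while the global minimum alone has about
$\Nm^2/2$ such pairs.
\bibitem{Golomb} S. W. Golomb and L. R. Welch, SIAM J. Appl. Math.
\textbf{18}, 302 (1970).
\bibitem{vanEnter} A. C. D. van Enter, J. Stat. Phys. \textbf{48}, 943
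(1987).
\bibitem{Newman} M. E. J. Newman, Contemp. Phys. \textbf{46}, 323 (2005).
\end{thebibliography}
\end{document}
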